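\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\loc}{\mathrm{loc}}

\title[Periodic points and quantum Steenrod operations]{Degenerate Hamiltonian periodic points and quantum Steenrod operations}
\author{Claude}
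\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degenerate Arnol'd conjecture is now known to fail on complex quadrics. We prove that it holds there for periodic points: a Hamiltonian diffeomorphism of the quadric of complex dimension $n$ has at least $n+1$ fixed points or infinitely many periodic points. No nondegeneracy is assumed, and the bound is sharp for odd $n$. On other monotone manifolds we give a parity condition and an arithmetic condition, each of which forces the number of periodic points to exceed the minimal Chern number. We apply them to flag manifolds and toric manifolds. The proofs combine the Lusternik--Schnirelmann inequality with a mean value formula for spectral invariants, obtained from quantum Steenrod operations.
\end{abstract}
\maketitle

\section{Introduction}

Arnol'd~\cite{Ar} conjectured that a Hamiltonian diffeomorphism of a closed symplectic manifold $(M^{2n},\omega)$ has at least $\operatorname{Crit}(M)$ fixed points, where $\operatorname{Crit}(M)$ is the least number of critical points of a smooth function on $M$. If the cup-length is taken to count the unit, then
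\[
\operatorname{Crit}(M)\geq\operatorname{cuplength}(M;\Q)\geq n+1.
\]
The conjecture is true for $\C P^n$~\cite{Fo}. On a monotone manifold with minimal Chern number $N$, there are at least $N$ fixed points whenever some class of degree two is not nilpotent in quantum cohomology~\cite{Sc}; see also~\cite{Gi,Go}. On the quadric $Q^n$ of complex dimension $n\geq2$ this gives $n$ fixed points, whereas $\operatorname{Crit}(Q^n)=n+1$. The smaller number turned out to be the right one. Hamiltonian diffeomorphisms of $Q^n$ with exactly $n$ fixed points were constructed by OpenAI~\cite{OAI} for $n=3$, by Jiao~\cite{J} for $n=2$, and by Blakey and Krutowski~\cite{BK} for all $n\geq5$. On many other manifolds there can be a single fixed point~\cite{JY}.

These examples raise the question of whether the deficit can survive iteration. We formulate the expected answer as follows.

\begin{conj}\label{conj}
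Every Hamiltonian diffeomorphism of a closed symplectic manifold $M$ has at least $\operatorname{cuplength}(M;\Q)$ periodic points.
\end{conj}

There is nothing to prove for nondegenerate maps, or on manifolds satisfying the Conley conjecture~\cite{GG3}. The issue is on manifolds such as $Q^n$, which carry Hamiltonian diffeomorphisms with finitely many periodic points. For these maps, Ginzburg and G\"urel~\cite{GG1} and Chance, Ginzburg and G\"urel~\cite{CGG} proved relations between actions and indices, but on $Q^n$ the number of orbits they detect is again $n$. Shelukhin's theorem~\cite{Sh1} determines the number of periodic points counted with Floer-theoretic multiplicities. It leaves open that a few degenerate points carry all of Floer homology, which is how the counterexamples above work. To our knowledge, no bound on $Q^n$ better than $n$ was known.

Our first theorem settles Conjecture~\ref{conj} for all quadrics, in a stronger form.

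\begin{thm}\label{thm:quadric}
Let $Q^n\subset\C P^{n+1}$, $n\geq2$, be the smooth quadric with its standard symplectic form. Every Hamiltonian diffeomorphism of $Q^n$ has at least $n+1$ fixed points or infinitely many periodic points.
\end{thm}

Thus every counterexample to the Arnol'd conjecture on a quadric has infinitely many periodic points. A generic element of $SO(n+2)$ has $n+1$ periodic points on $Q^n$ when $n$ is odd, so in that case the least number of periodic points is exactly $n+1$.

Theorem~\ref{thm:quadric} is a special case of a general estimate. Below, $h*$ denotes quantum multiplication by $h$ on $H^*(M;\C)$, with the Novikov variable set equal to $1$. We say that the quantum cohomology is \emph{semisimple} if this algebra is.

\begin{thm}\label{thm:parity}
Let $(M^{2n},\omega)$ be a closed monotone symplectic manifold with $H^{\rm odd}(M;\Z)=0$ and minimal Chern number $N\equiv n\pmod 2$. Suppose that, for some $h\in H^2(M;\Z)$, the operator $h*$ has a nonzero eigenvalue of odd algebraic multiplicity. Then every Hamiltonian diffeomorphism of $M$ has at least $N+1$ periodic points. If the quantum cohomology is also semisimple, then every Hamiltonian diffeomorphism has at least $N+1$ fixed points or infinitely many periodic points.
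\end{thm}

The parity hypothesis cannot be dropped, as irrational rotations of $\C P^n$ show. For the other parity we have an arithmetic obstruction. It involves the degree-zero part $QH^0(\Z)$ of the integral quantum cohomology ring, defined in Section~\ref{sec:conv}.

\begin{thm}\label{thm:arith}
Let $(M^{2n},\omega)$ be a closed monotone symplectic manifold with $H^{\rm odd}(M;\Z)=0$ and minimal Chern number $N$. Suppose that, for some $h\in H^2(M;\Z)$, all eigenvalues of $h*$ are simple, and that they are nonzero if $N\geq2$. If some Hamiltonian diffeomorphism of $M$ has at most $N$ periodic points, then the ring $QH^0(\Z)$ is a product of copies of $\Z$. This is impossible if $N$ divides $n$.
\end{thm}

\begin{rmk}
We do not prove Conjecture~\ref{conj} in general. When $N<n$, the bound $N+1$ exceeds the quantum cup-length estimate but falls short of $n+1$. For even $n$, we do not decide whether the least number of periodic points on $Q^n$ is $n+1$ or $n+2$.
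\end{rmk}

The proofs run as follows. If there are only $N$ periodic points, the Lusternik--Schnirelmann inequality forces the action filtration of every iterate to split along the generalized eigenspaces of $h^{*N}$. We compare $\varphi$ with $\varphi^p$ through the quantum Steenrod power, and with $\varphi^{-1}$ through duality. This shows that, on each summand, the normalized spectral invariants have mean value exactly $n/2$ (Theorem~\ref{thm:mean}). For a suitable iterate these invariants are close to runs of $N$ consecutive integers, which gives the parity obstruction.

The first step follows~\cite{GG1,CGG}. Comparing spectral invariants through Steenrod operations goes back to Shelukhin~\cite{Sh2}, and the splitting of equivariant quantum cohomology by Steenrod operations of idempotents appears in the work of Chen~\cite{Ch}. The iteration of a determinant inequality in Section~\ref{sec:mean} is modelled on the semistability of periodic Higgs--de Rham flows~\cite{LSZ}.

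\subsection{Applications and examples}

\subsubsection{Smooth quadrics}
\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
The quadric has no odd cohomology, its minimal Chern number is $n$, and its total Betti number is at most $n+2$. Its quantum cohomology is semisimple, and the hyperplane class satisfies
\[
h^{*n}=2[pt]+2q,\qquad h^{*(n+1)}=4qh;
\]
see~\cite{Be,Sh1}. Hence the nonzero eigenvalues of $h*$ are the $n$-th roots of $4$. By the grading they have a common multiplicity $m\geq1$. Since $h*([pt]-q)=0$, we have $nm\leq n+1$, so $m=1$. Theorem~\ref{thm:parity} applies.
\end{proof}

\subsubsection{Generalized flag manifolds}
For $M=G/P$, the spectral radius of $c_1*$ is a simple nonzero eigenvalue~\cite{CL}. Theorem~\ref{thm:parity} gives the following.

\begin{cor}
Let $G/P$ carry a monotone K\"ahler form, with minimal Chern number $N\equiv\dim_\C G/P\pmod2$. Then every Hamiltonian diffeomorphism has at least $N+1$ periodic points. For example, there are at least $l+1$ on $\operatorname{Gr}(k,l)$ when $k$ and $l$ are even.
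\end{cor}

\subsubsection{Fano toric manifolds}
Givental's estimate~\cite{Gi} gives $N$ fixed points on a monotone toric manifold.

\begin{cor}
Let $M^{2n}$ be a closed monotone toric manifold other than $\C P^n$. If $N\equiv n\pmod 2$, or if the quantum cohomology is semisimple, then every Hamiltonian diffeomorphism of $M$ has at least $N+1$ periodic points.
\end{cor}

\begin{proof}
The toric divisor classes generate the integral quantum cohomology and are units in it, by the Batyrev relations~\cite[Chapter~11]{MS}. Thus a generic $h\in H^2(M;\Z)$ takes distinct nonzero values at the points of the spectrum of the complex quantum cohomology algebra. One of these points is reduced~\cite{Ga}, so Theorem~\ref{thm:parity} covers the first case.

In the second case all points are reduced. If the assertion fails, Theorem~\ref{thm:arith} gives $QH^0(\Z)\cong\Z^m$. This ring is spanned by units, and every unit of $\Z^m$ is congruent to $1$ modulo $2$. Hence $m=1$. As $h$ is invertible, $QH^2$ also has rank one. So $b_2(M)=1$ and $M=\C P^n$.
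\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects the facts we use about quantum Steenrod operations and Floer theory. Section~\ref{sec:spec} treats spectral invariants and bases adapted to them. Section~\ref{sec:mean} establishes the mean value formula, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:parity} and~\ref{thm:arith}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}\label{sec:conv}
From now on $(M^{2n},\omega)$ is closed, connected and monotone, with $n\geq1$ and $H^{\rm odd}(M;\Z)=0$. By Poincar\'e duality $H^*(M;\Z)$ is torsion-free, and we denote its rank by $b$. We rescale $\omega$ so that $[\omega]=c_1$ on $\pi_2(M)$. The group of periods is then $N\Z$.

For $K=\Z$ or a field, put $\Lambda=K[q,q^{-1}]$, with $q$ of degree $|q|=2N$. The small quantum cohomology $QH(K)=H^*(M;K)\otimes\Lambda$ is a commutative graded ring. Its part of degree $d$ is written $QH^d$. Setting $q=1$ identifies $\bigoplus_{0\leq d<2N}QH^d$ with $H^*(M;K)$. We write $\langle y,z\rangle$ for the constant term of $\int_My\cup z\in\Lambda$. This pairs $QH^d$ perfectly with $QH^{2n-d}$, and $\langle y*w,z\rangle=\langle y,w*z\rangle$.

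\subsection{Quantum Steenrod operations}
Let $p$ be a prime and $R=H^*(B\Z/p;\F_p)$. The even part of $R$ is $\F_p[u]$, with $|u|=2$. The even part of $QH(\F_p)\otimes R$ is $\cQ=QH(\F_p)[u]$.

\begin{prop}[\cite{SW}]\label{prop:St}
Each homogeneous $y\in QH(\F_p)$ determines a $\Lambda[u]$-linear endomorphism $\Sigma_y$ of $\cQ$ of degree $p|y|$, with the following properties.
\begin{itemize}
\item[(S1)] $\Sigma_y$ is additive in $y$. Moreover $\Sigma_1=\mathrm{id}$, $\Sigma_{qy}=q^p\Sigma_y$ and $\Sigma_{y*z}=\Sigma_y\Sigma_z$.
\item[(S2)] Modulo $u$, the map $\Sigma_y$ is multiplication by $y^{*p}$.
\item[(S3)] Put $\St(y)=\Sigma_y(1)$. For $y\in H^*(M;\F_p)$, this is a polynomial in $q$ whose constant term is the classical total Steenrod power of $y$.
\end{itemize}
\end{prop}

At $q=1$ we obtain an $\F_p$-linear map $\St\colon H^*(M;\F_p)\to H^*(M;\F_p)[u]$. Its determinant is a polynomial in $u$.

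\begin{lem}\label{lem:det}
We have $\deg\det\St=(p-1)nb/2$.
\end{lem}

\begin{proof}
The degrees of a homogeneous basis of $H^*(M;\F_p)$ add up to $nb$. Before we set $q=1$, the determinant in this basis is therefore a homogeneous polynomial in $u,q$ of total degree $(p-1)nb$. The classical Steenrod power of $y$ is a nonzero multiple of $u^{(p-1)|y|/2}y$ plus terms in $H^{>|y|}(M)[u]$. So at $q=0$ the determinant is a nonzero multiple of $u^{(p-1)nb/2}$.
\end{proof}

\subsection{Filtered and local Floer homology}
For $H\colon S^1\times M\to\mathbb R$ with time-one map $\varphi$, and $k\in\Z\setminus\{0\}$, set $H_k(t,x)=kH(kt,x)$. This Hamiltonian generates $\varphi^k$. We use contractible orbits, and grade Floer homology so that the PSS isomorphism with $QH$ preserves degrees. Let $HF^{<a}(H)$ be the homology of the subcomplex of action less than $a$. Multiplication by $q$ is a recapping, which lowers the action $\mathcal A$ by $N$ and raises the mean index $\Delta$ by $2N$. The \emph{augmented action}
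\[
\tA_H(x)=\mathcal A_H(\bar x)+\Delta_H(\bar x)/2
\]
does not depend on the capping $\bar x$, and $\tA_{H_k}(x)=k\tA_H(x)$.

Suppose that $\varphi$ has finitely many fixed points. Local Floer homology is defined over $\Z$ and is finitely generated. The following facts hold over any field~\cite{GG2,Sh1}.
\begin{itemize}
\item[(F1)] If $HF^d_\loc(H,\bar x)\neq0$, then $\Delta_H(\bar x)\leq d\leq\Delta_H(\bar x)+2n$. Equivalently, $\mathcal A_H(\bar x)+d/2\in\tA_H(x)+[0,n]$.
\item[(F2)] If no root of unity other than $1$ is an eigenvalue of $d\varphi_x$, then $\dim HF_\loc(H_k,x)$ is independent of $k\neq0$.
\item[(F3)] In a small action window around $c$, Floer homology is the sum of the local groups of the capped orbits of action $c$. The sum $\sum_x\dim HF_\loc(H,x)$ equals $b$ plus twice the number of finite bars in the barcode of $H$, counted up to recapping. There are no finite bars exactly when all the maps $HF^{<a}(H)\to QH$ are injective.
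\end{itemize}
Let $\beta_{\rm tot}(H)$ be the total length of the finite bars, counted up to recapping.

\begin{thm}[Shelukhin~\cite{Sh1}]\label{thm:Sh}
Suppose that $\varphi$ has finitely many periodic points.
\begin{itemize}
\item[(a)] Over $\F_p$ we have $\beta_{\rm tot}(H_p)\geq p\,\beta_{\rm tot}(H)$.
\item[(b)] If the quantum cohomology is semisimple, then $H$ has no finite bars over $\Q$.
\end{itemize}
\end{thm}

\subsection{Equivariant Floer homology}
We need three properties of the equivariant theory. For $p=2$ see~\cite{Se,W,Sh2}, and for arbitrary $p$ see~\cite{SZ,Sh1,AS,BSWX}.
\begin{itemize}
\item[(E1)] For $k\geq1$, rotation of loops by $1/k$ acts on the filtered Floer homology of $H_k$. It carries the local summand of $x$ to that of $\varphi(x)$, and it induces the identity on $QH$.
\item[(E2)] Over $\F_p$ there are graded $R$-modules $HF^{<a}_{\Z/p}(H_p)$, and spectral sequences converging to them with $E_2=H^*(\Z/p;HF^{<a}(H_p))$. They are natural in $a$ and compatible with recapping. The equivariant PSS map identifies the direct limit over $a$ with $QH\otimes R$. In the limit the spectral sequence degenerates, and its edge map is reduction modulo $R^{>0}$.
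\item[(E3)] The equivariant pair-of-pants product maps $HF^{<a}(H)$ to $HF^{<pa}_{\Z/p}(H_p)$, and induces $\St$ in the limit.
\end{itemize}

\section{Spectral invariants}\label{sec:spec}

\subsection{Basic properties}
Fix a field $\F$. For homogeneous $y\in QH(\F)$, let $\rho(y,H)$ be the infimum of the numbers $a$ for which $y$ comes from $HF^{<a}(H)$. Thus $\rho(0,H)=-\infty$. We put
\[
\hr(y,H)=\rho(y,H)+|y|/2.
\]

\begin{prop}\label{prop:spec}
Suppose that $\varphi^1_H$ has finitely many fixed points, and let $y\neq0$ be homogeneous.
\begin{itemize}
\item[(P1)] $\rho(qy,H)=\rho(y,H)-N$, so $\hr(qy,H)=\hr(y,H)$. In each degree, the sublevel sets of $\rho(\cdot,H)$ are linear subspaces.
\item[(P2)] There is a capped orbit $\bar x$ with action $\rho(y,H)$ and $HF^{|y|}_\loc(H,\bar x)\neq0$. In particular $\hr(y,H)\in\tA_H(x)+[0,n]$.
\item[(P3)] $\rho(h*y,H)<\rho(y,H)$ for every $h\in H^2(M;\F)$.
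\item[(P4)] $\rho(y,H_{-1})=-\min\{\rho(z,H)\mid z\in QH^{2n-|y|},\ \langle y,z\rangle\neq0\}$.
\end{itemize}
\end{prop}

The graded carrier property (P2) and the strict Lusternik--Schnirelmann inequality (P3) are proved in~\cite[Section~6]{GG1}; see also~\cite[Sections~3 and~7]{Go}. Their proofs do not depend on the field. For (P4) see~\cite{EP,Us}.

\subsection{Adapted bases}
Let $U\subset QH(\F)$ be a graded $\Lambda$-submodule. A basis $y_i$ of $U^d$ is \emph{adapted} to $H$ if
\[
\rho\Big(\sum c_iy_i,H\Big)=\max\{\rho(y_i,H)\mid c_i\neq0\}.
\]
Such bases exist by (P1). An \emph{adapted basis of $U$} is a union of adapted bases of the spaces $U^d$, $0\leq d<2N$. It has $\rk U$ elements. We define
\[
S_U(H)=\sum_i\hr(y_i,H),
\]
with the sum taken over an adapted basis of $U$. This does not depend on the basis, because the multiplicity of each value is a jump in the dimension of the sublevel sets.

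An element $e\in QH^0$ is \emph{contracting} for $H$ if $\rho(e*y,H)\leq\rho(y,H)$ for all homogeneous $y$. The contracting elements form a unital $\F$-subalgebra.

\begin{lem}\label{lem:dual}
Let $e$ be a contracting idempotent, $V=e*QH$ and $W=(1-e)*QH$. The union of adapted bases of $V$ and $W$ is an adapted basis of $QH$, and
\[
S_V(H)+S_V(H_{-1})=n\rk V.
\]
\end{lem}

\begin{proof}
Both $e$ and $1-e$ are contracting. Hence $\rho(v+w,H)=\max\{\rho(v,H),\rho(w,H)\}$ for $v\in V^d$ and $w\in W^d$, which is the first claim.

Let $y_i$ be an adapted basis of $QH^d$ of this kind. By (P4), the dual basis $y_i^\vee$ of $QH^{2n-d}$ is adapted to $H_{-1}$, and $\hr(y_i^\vee,H_{-1})=n-\hr(y_i,H)$. Since $\langle V,W\rangle=0$, the vectors dual to those in $V^d$ form a basis of $V^{2n-d}$. Sum over $d$ modulo $2N$.
\end{proof}

\subsection{Equivariant lifts}
The next lemma converts (E3) into a bound on degrees of polynomials.

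\begin{lem}\label{lem:lift}
Suppose that $\varphi^p$ has finitely many fixed points, and that $H_p$ has no finite bars over $\F_p$. Let $z_1,\ldots,z_b$ be a basis of $QH(\F_p)$ adapted to $H_p$. Then $\cQ$ has a homogeneous $\Lambda[u]$-basis $Y_1,\ldots,Y_b$, with $Y_l\equiv z_l$ modulo $u$, with the following property. If $y$ is homogeneous and $\St(y)=\sum_lg_l(u)Y_l$ at $q=1$, then
\begin{equation}\label{e:deg}
\deg g_l\leq p\,\hr(y,H)-\hr(z_l,H_p).
\end{equation}
\end{lem}

\begin{proof}
By (F3), $HF^{<a}(H_p)$ injects into $QH$. So $\Z/p$ acts trivially on it, by (E1). The page $E_2=HF^{<a}(H_p)\otimes R$ then injects into the $E_2$-page of the limiting spectral sequence. The latter degenerates, and hence so does the former.

By (F1) the degrees of $HF^{<a}(H_p)$ are bounded below, so the filtration is finite in each degree. It follows that the even part of $HF^{<a}_{\Z/p}(H_p)$ injects into $\cQ$. Call its image $\cQ^{<a}$. Every homogeneous element of $HF^{<a}(H_p)$ lifts to $\cQ^{<a}$, and any homogeneous lifts of a homogeneous basis form an $\F_p[u]$-basis of $\cQ^{<a}$.

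The action spectrum of $H_p$ is a finite union of cosets of $N\Z$. Take $\epsilon>0$ smaller than all its gaps, and lift $z_l$ to a homogeneous $Y_l\in\cQ^{<\rho(z_l,H_p)+\epsilon}$. For $a$ outside the spectrum, $\cQ^{<a}$ then has the $\F_p$-basis
\[
\{u^iq^jY_l\mid i\geq0,\ \rho(z_l,H_p)-jN<a\}.
\]
Letting $a\to\infty$ shows that the $Y_l$ form a basis of $\cQ$.

If $u^iq^jY_l$ occurs in $\St(y)$, then (E3) gives $\rho(z_l,H_p)-jN\leq p\,\rho(y,H)$. Homogeneity gives $i+jN+|z_l|/2=p|y|/2$. Adding these two relations yields~\eqref{e:deg}.
\end{proof}

\section{The mean value formula}\label{sec:mean}

\subsection{Hamiltonians with few periodic points}

\begin{df}
We call $H$ \emph{prepared} if its time-one map $\varphi$ satisfies the following conditions:
\begin{itemize}
\item it has finitely many periodic points, and they are all fixed;
\item no root of unity other than $1$ is an eigenvalue of $d\varphi$ at a fixed point;
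\item the orbit of each fixed point is contractible or has infinite order in $\pi_1(M)$.
\end{itemize}
A fixed point is \emph{essential} over $\F$ if its orbit is contractible and its local Floer homology over $\F$ is nonzero. A prepared $H$ is \emph{balanced} over $\F$ if $\tA_H(x)=0$ for every essential $x$.
\end{df}

If the time-one map of $G$ has finitely many periodic points, then $G_k$ is prepared for some $k\geq1$. For prepared $H$, all the $H_k$ have the same essential points, by (F2). Let $\mathcal S_k$ be the set of $H_k$-actions of their cappings. By (P2), it contains $\rho(y,H_k)$ for every homogeneous $y\neq0$.

The following lemma is a version of the action--index relations of~\cite{GG1,CGG}.

\begin{lem}\label{lem:few}
Let $H$ be prepared, with at most $N$ essential points over $\F$. Suppose that $h\in H^2(M;\F)$ is not nilpotent in $QH(\F)$. Then:
\begin{itemize}
\item[(i)] there are exactly $N$ essential points, and each $\mathcal S_k$ consists of $N$ distinct cosets of $N\Z$;
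\item[(ii)] $B=q^{-1}h^{*N}$ is contracting for every $H_k$;
\item[(iii)] after a constant is added to $H$, it is balanced over $\F$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $k$, and let $r\leq N$ be the number of cosets in $\mathcal S_k$. Every half-open interval of length $N$ contains $r$ points of $\mathcal S_k$. So $r$ applications of (P3) give
\begin{equation}\label{e:drop}
\rho(h^{*r}*y,H_k)\leq\rho(y,H_k)-N.
\end{equation}
Put $\rho_j=\rho(h^{*j},H_k)$. By (P2), the sequence $\rho_j+j$ is bounded. Together with~\eqref{e:drop}, this forces $r=N$. This proves (i) and (ii).

Each number $\rho_{j+N}-\rho_j+N$ is either zero, or negative and bounded away from zero. By boundedness it is zero for large $j$. For such $j$, the values $\rho_j,\ldots,\rho_{j+N-1}$ are consecutive points of $\mathcal S_k$, one from each coset. Thus each essential point carries one of the classes $h^{*j},\ldots,h^{*(j+N-1)}$. The values of $\hr$ on these classes differ by at most $N$. By (P2), any two essential points satisfy
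\[
|k|\,\big|\tA_H(x)-\tA_H(x')\big|\leq N+n.
\]
As $k$ is arbitrary, (iii) follows.
\end{proof}

\begin{lem}\label{lem:bal}
Let $H$ be balanced over $\F_p$. Then $0\leq\hr(y,H_k)\leq n$ for all $k\neq0$ and all homogeneous $y\neq0$. Moreover, no $H_k$ has a finite bar over $\F_p$.
\end{lem}

\begin{proof}
The first claim is (P2). The endpoints of a finite bar are actions of essential capped orbits with local homology in adjacent degrees. By (F1), the bar has length at most $n+1/2$. The number of finite bars is independent of $k$, by (F2) and (F3). Hence $\beta_{\rm tot}(H_k)$ is bounded. But Theorem~\ref{thm:Sh}(a) gives $\beta_{\rm tot}(H_{p^jk})\geq p^j\beta_{\rm tot}(H_k)$ for all $j\geq0$. So $\beta_{\rm tot}(H_k)=0$.
\end{proof}

\subsection{Determinants of the Steenrod power}

\begin{thm}\label{thm:mean}
Let $H$ be balanced over $\F_p$. Let $e\in QH^0(\F_p)$ be an idempotent that is contracting for every $H_k$, and put $V=e*QH$. Then
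\[
S_V(H_k)=\frac n2\rk V\qquad\text{for all }k\neq0.
\]
\end{thm}

\begin{proof}
Put $W=(1-e)*QH$. We set $q=1$ when forming matrices, so that $V$ and $W$ become complementary subspaces of $H^*(M;\F_p)$.

\smallskip\noindent\textbf{Step 1: two constants.}
By (S1) and (S2), $\Sigma_e$ is an idempotent endomorphism of $H^*(M;\F_p)[u]$ that reduces to multiplication by $e$ modulo $u$. Its image $\mathcal V$ and its kernel $\mathcal W$ are free over $\F_p[u]$, and they reduce to $V$ and $W$. Since $\St(e*y)=\Sigma_e\St(y)$, the map $\St$ sends $V$ into $\mathcal V$ and $W$ into $\mathcal W$.

Let $f_V$ and $f_W$ be the determinants of these two blocks. They are defined up to nonzero constants. Their degrees $w_V$ and $w_W$ do not involve any Hamiltonian. Lemma~\ref{lem:det} gives
\begin{equation}\label{e:total}
w_V+w_W=(p-1)nb/2.
\end{equation}

\smallskip\noindent\textbf{Step 2: an inequality.}
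We claim that
\begin{equation}\label{e:had}
w_V\leq p\,S_V(H_k)-S_V(H_{pk})\qquad\text{for all }k\neq0.
\end{equation}
Let $y_i$ be a basis of $V$ adapted to $H_k$. By Lemma~\ref{lem:dual}, there is a basis $z_l$ of $QH$ adapted to $H_{pk}$ in which a subfamily $(z_l)_{l\in I}$ is a basis of $V$. By Lemma~\ref{lem:bal}, we may apply Lemma~\ref{lem:lift} to $H_k$ and obtain lifts $Y_l$.

Choose an $\F_p[u]$-basis $Z_j$ of $\mathcal V$, and write
\[
\St(y_i)=\sum_lg_{il}Y_l,\qquad Z_j=\sum_l\zeta_{jl}Y_l.
\]
Keep only the columns in $I$. Up to a nonzero constant,
\[
\det(g_{il})_{l\in I}=f_V\cdot\det(\zeta_{jl})_{l\in I}.
\]
The last factor is nonzero at $u=0$, because the $Z_j$ reduce to a basis of $V$. So the left side has degree at least $w_V$. On the other hand,~\eqref{e:deg} shows that each term in its expansion has degree at most
\[
p\sum_i\hr(y_i,H_k)-\sum_{l\in I}\hr(z_l,H_{pk}).
\]
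This proves~\eqref{e:had}.

\smallskip\noindent\textbf{Step 3: equality.}
Iterating~\eqref{e:had} gives
\[
S_V(H_k)\geq w_V\big(p^{-1}+\cdots+p^{-j}\big)+p^{-j}S_V(H_{p^jk}).
\]
The last term tends to zero by Lemma~\ref{lem:bal}. The same argument applies to $W$. Hence, for all $k\neq0$,
\begin{equation}\label{e:four}
S_V(H_{\pm k})\geq\frac{w_V}{p-1},\qquad S_W(H_{\pm k})\geq\frac{w_W}{p-1}.
\end{equation}
Add these four inequalities. The left sides sum to $nb$ by Lemma~\ref{lem:dual}, and the right sides sum to $nb$ by~\eqref{e:total}. So all four are equalities. In particular $S_V(H_k)=S_V(H_{-k})$, and Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\section{Proofs of the periodic-point estimates}\label{sec:proofs}

Fix $h\in H^2(M;\Z)$ and put $B=q^{-1}h^{*N}$. Let $P\in\Z[X]$ be the characteristic polynomial of $B$ on $H^*(M;\Z)$. If $\xi$ is a primitive $N$-th root of unity, the map acting on $H^{2j}$ by $\xi^j$ conjugates $h*$ to $\xi h*$. Thus a nonzero eigenvalue $\mu$ of $h*$ of multiplicity $m$ gives a root $\mu^N$ of $P$ of multiplicity $Nm$.

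Call a prime $p$ \emph{good} if it splits completely in the splitting field of $P$, and if reduction modulo a prime above $p$ is injective on the set formed by $0$ and the roots of $P$. There are infinitely many good primes. For a good prime and a root $\beta$, the projection of $QH(\F_p)$ onto the corresponding generalized eigenspace $V_\beta$ of $B$ is multiplication by an idempotent in $\F_p[B]$.

\begin{lem}\label{lem:chain}
Let $p$ be good, and let $\beta\neq0$ be a root of $P$ of multiplicity $Nm$. Let $H$ be balanced over $\F_p$, with at most $N$ essential points, and let $k\neq0$. Then:
\begin{itemize}
\item[(i)] for homogeneous $0\neq y\in V_\beta$, the value $\rho(h*y,H_k)$ is the point of $\mathcal S_k$ immediately below $\rho(y,H_k)$;
\item[(ii)] $\dim V_\beta^0=m$, and every basis $y_1,\ldots,y_m$ of $V^0_\beta$ adapted to $H_k$ satisfies
\begin{equation}\label{e:sum}
\sum_{i=1}^m\sum_{j=0}^{N-1}\hr(h^{*j}*y_i,H_k)=\frac{mNn}2.
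\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Since $\beta$ has nonzero reduction, $h$ is not nilpotent over $\F_p$. By Lemma~\ref{lem:few}, every element of $\F_p[B]$ is contracting. On $V_\beta$ the inverse of $B$ is a polynomial in $B$. So $B$ preserves $\rho$ there, that is,
\[
\rho(h^{*N}*y,H_k)=\rho(y,H_k)-N.
\]
This drop takes $N$ strict steps, and $\mathcal S_k$ has $N$ points per period. This proves (i).

Multiplication by $h$ is a bijection $V_\beta^d\to V_\beta^{d+2}$, so $\dim V^0_\beta=m$. By (i), it carries adapted bases to adapted bases. The left side of~\eqref{e:sum} is therefore $S_{V_\beta}(H_k)$, and Theorem~\ref{thm:mean} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
\textbf{Step 1.} We show that every prepared $H$ has more than $N$ essential points over $\Q$. Suppose not.

Let $\beta\neq0$ be a root of $P$ of multiplicity $Nm$, with $m$ odd. Choose a good prime $p$ such that the integral local Floer groups of $H$ have no $p$-torsion. The essential points over $\F_p$ and over $\Q$ are then the same. By Lemma~\ref{lem:few}, we may assume that $H$ is balanced over $\F_p$.

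Let $a_1,\ldots,a_N$ be the actions of the essential points, with any cappings. Then $\mathcal S_k=\bigcup_i(ka_i+N\Z)$. Fix $0<\epsilon<1/(4m)$. By Dirichlet's theorem there is $k\geq1$ such that every $ka_i$ lies within $\epsilon$ of $N\Z$. The set $\mathcal S_k$ then consists of clusters of $N$ points, one cluster near each multiple of $N$.

Let $y_1,\ldots,y_m$ be a basis of $V_\beta^0$ adapted to $H_k$. By Lemma~\ref{lem:chain}(i), the sequence $j\mapsto\hr(h^{*j}*y_i,H_k)$ has period $N$, and for some $j_i$ the value $\rho(h^{*j_i}*y_i,H_k)$ is the top point of a cluster. The next $N-1$ values lie in the same cluster. So there is an integer $s_i$ with
\[
\big|\hr(h^{*(j_i+t)}*y_i,H_k)-(s_i+t)\big|\leq\epsilon,\qquad 0\leq t\leq N-1.
\]
Substitute this into~\eqref{e:sum} and divide by $N/2$. We get
\[
\Big|2\sum_{i=1}^ms_i-m(n-N+1)\Big|\leq2m\epsilon<1.
\]
This is impossible, since $m(n-N+1)$ is odd.

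\smallskip\noindent\textbf{Step 2.}
Let $\varphi=\varphi_G^1$ have finitely many periodic points, and choose $k\geq1$ such that $H=G_k$ is prepared. By Step~1, $H$ has at least $N+1$ essential points over $\Q$. These are periodic points of $\varphi$, which proves the first assertion.

Now assume that the quantum cohomology is semisimple. By Theorem~\ref{thm:Sh}(b) and (F3), the groups $HF^{<a}(H)$ over $\Q$ inject into $QH$, and their successive quotients are the sums of the local groups. By (E1), rotation by $1/k$ acts as the identity on these quotients. It also carries the summand of $x$ to the summand of $\varphi(x)$. Hence every essential point of $H$ is fixed by $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Passing to an iterate, we obtain a prepared $H$ with at most $N$ fixed points. Since $b\geq2$, the operator $h*$ has a nonzero eigenvalue. Apply Lemma~\ref{lem:few} over $\F_{p_0}$, for a good prime $p_0$. There are exactly $N$ fixed points, all contractible, and we may assume that all have augmented action zero. So $H$ is balanced over \emph{every} $\F_p$.

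\smallskip\noindent\textbf{Step 1.}
We claim that for each $k\neq0$ there is a strictly decreasing sequence $(c_j(k))_{j\in\Z}$ such that, for every prime $p$,
\begin{equation}\label{e:pure}
\rho(y,H_k)=c_j(k)\qquad\text{for all }0\neq y\in QH^{2j}(\F_p).
\end{equation}

First let $p=p_0$. Each $V_\beta^{2j}$ is a line. If $N=1$, Theorem~\ref{thm:mean} gives $\rho=n/2-j$ on each of these lines. If $N\geq2$, all roots $\beta$ are nonzero. By Lemma~\ref{lem:chain}(i), the left side of~\eqref{e:sum} is then a strictly increasing function of the value of $\rho$ on $V^0_\beta$, and this function does not depend on $\beta$. So the value of $\rho$ on $V^{2j}_\beta$ does not depend on $\beta$ either, and it decreases strictly in $j$. The projections onto the $V_\beta$ are contracting, so~\eqref{e:pure} holds for $p_0$.

By Lemma~\ref{lem:bal} and (F3), the total dimension of the local Floer groups of $H_k$ over $\F_p$ is $b$ for every $p$. The integral local groups are therefore torsion-free, and their graded dimensions do not depend on $p$. In the absence of finite bars, these dimensions are the jumps of the filtration of $QH(\F_p)$ by $\rho$. Thus~\eqref{e:pure} holds for all $p$.

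\smallskip\noindent\textbf{Step 2.}
Fix any prime $p$, and let $a\in QH^0(\F_p)$ satisfy $a^{*p}=0$. We show that $a=0$.

Choose bases $y_i$ and $z_l$ of $QH(\F_p)$ adapted to $H$ and $H_p$, and lifts $Y_l$ as in Lemma~\ref{lem:lift}. Put $\alpha_i=\hr(y_i,H)$ and $\gamma_l=\hr(z_l,H_p)$. At $q=1$, define matrices $G$, $A$ and $X$ by
\[
\St(y_i)=\sum_lG_{il}Y_l,\qquad a*y_i=\sum_{i'}A_{ii'}y_{i'},\qquad\Sigma_aY_l=\sum_{l'}X_{ll'}Y_{l'}.
\]
By (S1) we have $GX=AG$.

By~\eqref{e:deg}, $\deg G_{il}\leq p\alpha_i-\gamma_l$. Lemma~\ref{lem:det} and Theorem~\ref{thm:mean} with $e=1$ give
\[
\deg\det G=p\sum_i\alpha_i-\sum_l\gamma_l.
\]
By Cramer's rule, the rational function $(G^{-1})_{li}$ has degree at most $\gamma_l-p\alpha_i$. If $A_{ii'}\neq0$, then $|y_i|=|y_{i'}|$, and so $\alpha_i=\alpha_{i'}$ by~\eqref{e:pure}. Hence $X=G^{-1}AG$ satisfies
\[
\deg X_{ll'}\leq\gamma_l-\gamma_{l'}.
\]

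Suppose that $u^j$ occurs in the polynomial $X_{ll'}$, and let $|z_l|=2d$. Since $\Sigma_a$ has degree zero, $|z_{l'}|\equiv2(d-j)$ modulo $2N$. Thus
\[
\gamma_l=c_d(p)+d,\qquad \gamma_{l'}=c_{d-j}(p)+d-j.
\]
The inequality $j\leq\gamma_l-\gamma_{l'}$ becomes $c_{d-j}(p)\leq c_d(p)$, which forces $j=0$. So $X$ is constant in $u$. By (S2), it is the matrix of multiplication by $a^{*p}=0$. Therefore $A=GXG^{-1}=0$, and $a=0$.

\smallskip\noindent\textbf{Step 3.}
By Step~2, the ring $QH^0(\Z)\otimes\F_p$ is reduced for every $p$. So no prime divides the discriminant of the finite free $\Z$-algebra $QH^0(\Z)$. It is thus a product of rings of integers of number fields of discriminant $\pm1$. By Minkowski's theorem, each factor is $\Z$.

Finally, suppose that $n=Nj$, and put $x=q^{-j}[pt]\in QH^0(\Z)$. In a product of copies of $\Z$ we have $x*x\equiv x$ modulo $2$. However,
\[
\langle x,q^j\rangle=1,\qquad\langle x*x,q^j\rangle=\langle q^{-j}[pt],[pt]\rangle=0.
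\]
This contradiction proves the last assertion.
\end{proof}

\end{document}
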